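\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Lg}{\mathfrak{L}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\vk}{\varkappa}
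\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\wh}{\widehat}

\begin{document}

\title{\Large\bf A short proof of the Drinfeld-type presentation\\
of the orthosymplectic Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of Molev's Drinfeld-type presentation of the Yangian
$\Y(\osp_{N|2m})$ for all $N\geqslant3$ and $m\geqslant1$. The relations between the
Gaussian generators are deduced from the first two terms in the expansion of the
$RTT$ relation in one spectral parameter. Their sufficiency follows from a Weyl group
argument. The proof uses neither an embedding theorem nor a presentation of any
other Yangian.
\end{abstract}

\section{Introduction}\label{sec:int}

The Yangian of a simple Lie algebra was introduced by Drinfeld~\cite{d1}, who later
found a presentation by currents and used it to classify the finite-dimensional
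irreducible representations~\cite{d2}. The Yangian also has an $R$-matrix presentation,
whose generators are the coefficients of a matrix $T(u)$ satisfying the $RTT$ relation.
In the classical types one passes from the matrix to the currents by the Gauss
decomposition. This was worked out by Brundan and Kleshchev~\cite{bk} in type $A$, and by
Jing, Liu and Molev~\cite{jlm} in types $B$, $C$ and $D$. Another route, through the
universal $R$-matrix, is taken in \cite{grw} and \cite{w}.

For Lie superalgebras the $R$-matrix presentation came first. It is due to
Nazarov~\cite{n} for $\gl_{n|m}$ and to Arnaudon {\it et al.}~\cite{aacfr} for
$\osp_{N|2m}$. Gow~\cite{g} applied the Gauss decomposition in the first case.
Molev~\cite{m} treated the second case for $N\geqslant3$, and Frassek and
Tsymbaliuk~\cite{ft} extended his result to all parity sequences.

Both orthosymplectic proofs proceed by rank reduction. An embedding theorem for
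extended Yangians reduces the relations to those known for $\gl_{n|m}$, together with those
known for $\mathfrak o_N$ or with separate calculations in small rank. Sufficiency of the
relations is then proved by finding the commutators of all positive root vectors in an
associated graded algebra. Recently Hong and Tsymbaliuk~\cite{ht} gave a more conceptual
proof of the embedding theorem, which is the first step of this scheme.

The aim of this paper is to prove Molev's theorem without any of these steps.
To state it, fix $m\geqslant1$ and $N\geqslant3$. Write $N=2n+1$ (type $B$) or $N=2n$
(type $D$), and put $\ell=m+n$. Let $\ve_1,\dots,\ve_\ell$ be orthogonal vectors with
$(\ve_a,\ve_a)=-1$ for $a\leqslant m$ and $(\ve_a,\ve_a)=1$ for $a>m$. The simple roots are
\[
\al_i=\ve_i-\ve_{i+1}\quad(i<\ell),\qquad
\al_\ell=\begin{cases}\ve_\ell&\text{in type }B,\\
\ve_{\ell-1}+\ve_\ell&\text{in type }D.\end{cases}
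\]
Put $d_{ij}=(\al_i,\al_j)/2$. Put $c_{ij}=(\al_i,\al_j)$, except that
$c_{\ell j}=2(\al_\ell,\al_j)$ in type $B$. Finally, let $J=\{m+1\}$ if $N\ne4$ and
$J=\{m+1,m+2\}$ if $N=4$. We write $[x,y]$ for the super-commutator and $\{x,y\}=xy+yx$.

\begin{mthm}[Molev \cite{m}]
The Yangian $\Y(\osp_{N|2m})$ is isomorphic to the superalgebra $\wh\Y$ generated by
$\ka_{ir}$ and $\xi^\pm_{ir}$ with $1\leqslant i\leqslant\ell$ and $r\geqslant0$, of which
only the $\xi^\pm_{mr}$ are odd, subject to the relations
\begin{align}
[\ka_{ir},\ka_{js}]&=0,\label{kk}\\
[\xi^+_{ir},\xi^-_{js}]&=\de_{ij}\,\ka_{i,r+s},\label{pm}\\
[\ka_{i0},\xi^\pm_{js}]&=\pm(\al_i,\al_j)\,\xi^\pm_{js},\label{k0}\\
[\ka_{i,r+1},\xi^\pm_{js}]-[\ka_{ir},\xi^\pm_{j,s+1}]
&=\pm d_{ij}\{\ka_{ir},\xi^\pm_{js}\},\label{kx}\\
[\xi^\pm_{i,r+1},\xi^\pm_{js}]-[\xi^\pm_{ir},\xi^\pm_{j,s+1}]
&=\pm d_{ij}\{\xi^\pm_{ir},\xi^\pm_{js}\},\label{xx}\\
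[\xi^\pm_{mr},\xi^\pm_{ms}]&=0,\label{mm}
\end{align}
the Serre relations
\begin{equation}\label{serre}
\sum_{\pi\in\mathfrak S_k}
[\xi^\pm_{i r_{\pi(1)}},[\xi^\pm_{i r_{\pi(2)}},\dots
[\xi^\pm_{i r_{\pi(k)}},\xi^\pm_{js}]\dots]]=0,\qquad i\ne j,\quad k=1+|c_{ij}|,
\end{equation}
and, when $m\geqslant2$, the super Serre relations
\begin{equation}\label{sserre}
\big[[\xi^\pm_{m-1,r},\xi^\pm_{m0}],[\xi^\pm_{m0},\xi^\pm_{js}]\big]=0,\qquad j\in J.
\end{equation}
\end{mthm}

The proof rests on two observations. First, the coefficients of $v^{-1}$ and $v^{-2}$ in
the $RTT$ relation give identities of the form $M\,T(u)=T(u)\,M'$. If $T=FHE$ is the Gauss
decomposition, such an identity reads
\begin{equation}\label{key}
(F^{-1}MF)\,H=H\,(EM'E^{-1}).
\end{equation}
In our cases the two sides are triangular, or nearly so, in opposite directions. Comparing
them gives derivations which raise the index $r$ of $\xi^\pm_{ir}$, and then
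\eqref{kk}--\eqref{kx}. The other relations follow without further use of the $R$-matrix.

Second, consider the Lie superalgebra defined by the leading terms of the relations. It is
generated by $\osp_{N|2m}$ and any one nonzero Cartan element of degree one. This element
can be chosen to commute with any given simple root $\mathfrak{sl}_2$ of the even part of
$\osp_{N|2m}$. It follows that the adjoint action is integrable, and the Weyl group then
identifies the Lie superalgebra with $\osp_{N|2m}[z]$.

Several ingredients come from earlier work. The generators are those of \cite{m}, up to
signs and a common shift, and the passage to graded algebras follows \cite{bk}. The use of
Cartan elements as raising derivations, and the argument for \eqref{serre}, are due to
Levendorski\u\i~\cite{l}; see also \cite{gnw}. Proposition~\ref{prop:int}(ii) is an $RTT$
analogue of the intertwining equation by which Gautam, Toledano Laredo and
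Wendlandt~\cite{gtw} construct the triangular factors of the universal $R$-matrix.
Commuting Gaussian generators with Chevalley generators is a familiar device; see
\cite{hlprs} and \cite{m}. Lemma~\ref{lem:van} adapts the Weyl group argument in the proof
of Serre's theorem~\cite{s}.

We quote two structural results: the Serre presentation of the finite-dimensional Lie
superalgebra $\osp_{N|2m}$, and the Poincar\'e--Birkhoff--Witt theorem for the $R$-matrix
presentation. Both are stated in Section~\ref{sec:basic}, and both are also taken as known
in \cite{m}.

\section{The orthosymplectic Lie superalgebra and its Yangian}\label{sec:basic}

Let $V=\CC^{N|2m}$ have a basis indexed by $a=1,\dots,N+2m$, and put $a'=N+2m+1-a$.
The parity $\bar a$ is $1$ if $a\leqslant m$ or $a\geqslant m'$, and $0$ otherwise. Put
$\tau_a=(-1)^{\bar a}$. Put $\theta_a=-1$ for $a\geqslant m'$ and $\theta_a=1$ otherwise.
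In terms of the matrix units $e_{ab}$, the Lie superalgebra $\g=\osp_{N|2m}\subset\End V$
is spanned by
\[
F_{ab}=e_{ab}-(-1)^{\bar a\bar b+\bar a}\,\theta_a\theta_b\,e_{b'a'}.
\]
We have $\g=\n^-\oplus\h\oplus\n^+$, with the summands spanned by the $F_{ab}$ with $a>b$,
$a=b$ and $a<b$, respectively. Let $\ve_a(h)$ be the $a$-th diagonal entry of $h\in\h$, so
that $\ve_{a'}=-\ve_a$. The simple roots form a basis of $\h^*$. The \emph{height} of a
weight is the sum of its coordinates in this basis. We grade $\End V$ by giving $e_{ab}$
the height of $\ve_a-\ve_b$.

Call a pair $(a,b)$ an \emph{$i$-arrow} if $\ve_a-\ve_b=\al_i$. The matrix unit $e_{ab}$
has height $1$ exactly when $(a,b)$ is an arrow. There are two $i$-arrows for each $i$.
The \emph{principal} one is $(a,b)=(i,i+1)$, except that it is $(\ell-1,\ell')$ for
$i=\ell$ in type $D$. The other one is its \emph{mirror} $(b',a')$. Using the principal
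arrow, put
\[
x_i^+=F_{ab},\qquad x_i^-=\tau_aF_{ba},\qquad x_i^0=[x_i^+,x_i^-].
\]
Using the mirror arrow would multiply $x_i^+$ and $x_i^-$ by a common sign. Thus every
$i$-arrow $(a,b)$ has a sign $\epsilon$ with $x_i^+=\epsilon F_{ab}$ and
$x_i^-=\epsilon\tau_aF_{ba}$. Put $x^+_{ab}=\epsilon e_{ab}$ and
$x^-_{ab}=\epsilon\tau_ae_{ba}$. Then $x_i^\pm$ is the sum of $x^\pm_{ab}$ over the two
$i$-arrows, and for each of them
\begin{equation}\label{arrow}
[x^+_i,x^-_{ab}]=[x^+_{ab},x^-_i]=\tau_ae_{aa}-\tau_be_{bb}.
\end{equation}
The elements $x_i^\pm$ have parity $p_i=\de_{im}$, and $(-1)^{p_i}=\tau_a\tau_b$.

\begin{thma}[{\cite[Sec.~3.2]{z}}]
The Lie superalgebra $\g$ is generated by the elements $x_i^0,x_i^\pm$ with the defining
relations
\begin{gather*}
[x_i^0,x_j^0]=0,\qquad [x_i^+,x_j^-]=\de_{ij}x_i^0,\qquad
[x_i^0,x_j^\pm]=\pm(\al_i,\al_j)x_j^\pm,\qquad [x_m^\pm,x_m^\pm]=0,\\
(\ad x_i^\pm)^{1+|c_{ij}|}x_j^\pm=0\quad(i\ne j),\qquad
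\big[[x^\pm_{m-1},x^\pm_m],[x^\pm_m,x^\pm_j]\big]=0\quad(m\geqslant2,\ j\in J).
\end{gather*}
\end{thma}

In \cite{z} the last expression is written as $[x^\pm_m,[x^\pm_{m-1},[x^\pm_m,x^\pm_j]]]$,
which is the same up to sign because $[x_m^\pm,x_m^\pm]=0$.

Since $N\geqslant3$, the even part $\g_{\bar0}=\mathfrak o_N\oplus\mathfrak{sp}_{2m}$ is
semisimple. Its simple roots are $2\ve_m$ and the $\al_i$ with $i\ne m$. Call a $\g$-module
\emph{integrable} if, for each of these roots $\gamma$, the root vectors of weights
$\pm\gamma$ act locally nilpotently.

\begin{lem}\label{lem:van}
Let $y$ be a weight vector in an integrable $\g$-module. If its weight has positive height
and $x_i^-y=0$ for all $i$, then $y=0$. The same holds if its weight has negative height
and $x_i^+y=0$ for all $i$.
\end{lem}

\begin{proof}
Consider the first case, and suppose that $y\ne0$ has weight $\mu$. All weights of the
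submodule $\U(\g)y=\U(\n^+)y$ have positive height. By integrability, they are permuted by
the Weyl group $W$ of $\g_{\bar0}$. Hence $\sum_{w\in W}w\mu$ has positive height. But this
sum is $W$-invariant, so it is zero because $\g_{\bar0}$ is semisimple. The second case is
symmetric.
\end{proof}

We turn to the Yangian. Tensor products of superalgebras obey the sign rule. For a
superalgebra $\mathcal A$, the \emph{entries} $M_{ab}$ of an even element
$M\in\End V\ot\mathcal A$ are defined by
$M=\sum(-1)^{\bar a\bar b+\bar b}e_{ab}\ot M_{ab}$. They multiply by the usual matrix rule.
Put
\[
P=\sum_{a,b}\tau_b\,e_{ab}\ot e_{ba},\qquad
Q=\sum_{a,b}(-1)^{\bar a\bar b}\theta_a\theta_b\,e_{ab}\ot e_{a'b'},\qquad
\Om=P-Q=\sum_{a,b}\tau_b\,e_{ab}\ot F_{ba}.
\]
All three are invariant under the flip of the tensor factors. The $R$-matrix is
\[
R(u)=1-\frac Pu+\frac Q{u-\vk},\qquad \vk=\frac N2-m-1.
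\]
The Yangian $\Y=\Y(\osp_{N|2m})$ is generated by the entries $t^{(r)}_{ab}$ of the
coefficients of an even matrix $T(u)=1+\sum_{r\geqslant1}T^{(r)}u^{-r}$, subject to
\begin{equation}\label{RTT}
R(u-v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R(u-v)
\end{equation}
and $T(u-\vk)\,T^t(u)=1$, where
$(M^t)_{ab}=(-1)^{\bar a\bar b+\bar b}\theta_a\theta_bM_{b'a'}$. This is one of the two
standard equivalent definitions. The other takes the elements fixed by all automorphisms
$T(u)\mapsto f(u)T(u)$ in the algebra defined by \eqref{RTT} alone; see \cite{aacfr} and
\cite[Sec.~3]{ft}.

\begin{thmb}[\cite{aacfr}; see also {\cite[Sec.~3]{ft}} and \cite{k}]
Filter $\Y$ by $\deg t^{(r)}_{ab}=r-1$. There is an isomorphism $\gr\Y\cong\U(\g[z])$ which
sends the class of $t^{(r)}_{ab}$ to $-(-1)^{\bar a\bar b}F_{ba}\,z^{r-1}$.
\end{thmb}

The image is usually written as $\tau_aF_{ab}z^{r-1}$. We have composed that map with the
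automorphism $F_{ab}\mapsto-(-1)^{\bar a\bar b+\bar a}F_{ba}$ of $\g$. In matrix form, the
class of $T^{(r)}$ is $-\Om z^{r-1}$, with the second factor of $\Om$ taken in $\g$.
We identify $\U(\g)$ with the degree zero part of $\Y$, so that $T^{(1)}=-\Om$.
The parts of $\Om$ whose first factor has height $-1$ and $1$ are, respectively,
\begin{equation}\label{Om}
\sum x^-_{ab}\ot x_i^+\qquad\text{and}\qquad\sum(-1)^{p_i}x^+_{ab}\ot x_i^-.
\end{equation}
Here and below, such sums run over all $i$ and all $i$-arrows $(a,b)$.

\section{Two identities for the generator matrix}\label{sec:id}

For $a=1,\dots,\ell$ put
\[
\la_a=\tfrac12(\tau_1+\dots+\tau_a-\vk).
\]
Then $\la_\ell=1/4$ in type $B$, and $\la_{\ell-1}=0$ in type $D$. To a principal arrow
$(a,b)$ attach the number $\la_{ab}=\la_a$, and to its mirror the number
$\la_{b'a'}=-\la_a$.

\begin{prop}\label{prop:int}
{\rm(i)} For every $x\in\g$, the element $\wh x=x\ot1+1\ot x$ of $\End V\ot\Y$ commutes
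with $T(u)$.

{\rm(ii)} For every $h\in\h$ there are even elements $\eta\in\Y$ and
$L^\pm\in\n^\pm\ot\Y$, and a complex diagonal matrix $C$, such that
\begin{equation}\label{inter}
(\Theta+L^-)\,T(u)=T(u)\,(\Theta+L^+),\qquad \Theta=1\ot\eta+(uh+C)\ot1,
\end{equation}
and the diagonal entries of $C$ satisfy
\begin{equation}\label{C}
C_a-C_b=\al_i(h)\,\la_{ab}\qquad\text{for every $i$-arrow }(a,b).
\end{equation}
\end{prop}

\begin{proof}
Expand \eqref{RTT} in powers of $v^{-1}$, using
\[
R(u-v)=1+\Om\,v^{-1}+(u\Om+\vk Q)\,v^{-2}+\cdots.
\]
Put $A=T_2^{(1)}$, $Z=\Om-A$ and $B=u\Om+\vk Q-T_2^{(2)}$, and write $T_1=T_1(u)$.
The coefficient of $v^{-1}$ gives $ZT_1=T_1Z$. The coefficient of $v^{-2}$ gives
$BT_1+\Om T_1A=T_1B+AT_1\Om$. On substituting $A=\Om-Z$, this becomes
\begin{equation}\label{second}
(B-\Om Z)\,T_1=T_1\,(B-Z\Om).
\end{equation}
Take entries with respect to the second copy of $\End V$. They lie in $\End V\ot\Y$, and
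\[
\Om_{ab}=(-1)^{\bar a\bar b}F_{ba}\ot1,\qquad A_{ab}=1\ot t^{(1)}_{ab},\qquad
Z_{ab}=(-1)^{\bar a\bar b}\wh F_{ba}.
\]
Each $Z_{ab}$ commutes with $T(u)$, which proves (i).

By linearity it suffices to prove (ii) for $h=\tau_cF_{cc}$ with $c\leqslant\ell$. Take the
$(c,c)$ entry of \eqref{second}, and add to both bracketed factors the element
$\frac12Z_{cc}^2+\sum_{b<c}Z_{cb}Z_{bc}$, which commutes with $T(u)$. The result is
\eqref{inter} with
\begin{align*}
L^-&=\sum_{b>c}\Om_{cb}A_{bc}-\sum_{b<c}A_{cb}\Om_{bc},
&\eta&=-t^{(2)}_{cc}+\tfrac12\big(t^{(1)}_{cc}\big)^2+\sum_{b<c}t^{(1)}_{cb}t^{(1)}_{bc},\\
L^+&=\sum_{b>c}A_{cb}\Om_{bc}-\sum_{b<c}\Om_{cb}A_{bc},
&C&=\vk\tau_c\,e_{c'c'}-\tfrac12F_{cc}^2-\sum_{b>c}F_{bc}F_{cb}.
\end{align*}
It remains to arrange \eqref{C}. We have
$F_{bc}F_{cb}=e_{bb}+\tau_c(\tau_b-2\de_{bc'})e_{c'c'}$ for all $b$, and
$\sum_b\tau_b=2\vk+2$. Hence
\[
C+1=\sum_{b<c}e_{bb}+\tfrac12(e_{cc}-e_{c'c'})+2\tau_c\la_c\,e_{c'c'}.
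\]
We may add a scalar to $C$. By (i), we may also add any element of $\h$ to both $C$ and
$\eta$. So we may replace the $a$-th and $a'$-th entries of $C+1$ by their average, and
assume that $C_a=C_{a'}$ for all $a$, with
\[
C_a=\tfrac12\quad(a<c),\qquad C_c=\tau_c\la_c,\qquad C_a=0\quad(c<a<c').
\]
For a principal arrow $(a,a+1)$, the difference $C_a-C_{a+1}$ equals $\tau_c\la_a$ if
$a=c$, equals $\frac12-\tau_c\la_c=-\tau_c\la_a$ if $a+1=c$, and is zero otherwise. This is
\eqref{C}. For the arrow $(\ell-1,\ell')$ in type $D$, both sides of \eqref{C} vanish,
since $C_{\ell'}=C_\ell$ and $\la_{\ell-1}=0$. Passing to a mirror arrow changes the sign
of both sides.
\end{proof}

By (i), for each $r$ the entries of $T^{(r)}$ span a finite-dimensional module for the
adjoint action of $\g$. Therefore $\Y$ is an integrable $\g$-module.

\section{Gaussian generators}\label{sec:gauss}

Grade $\End V\ot\Y$ by the height of the first factor. There is a unique factorization
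\[
T(u)=F(u)\,H(u)\,E(u)
\]
into even series in $u^{-1}$ with constant term $1$, such that $F(u)-1$ has only components
of negative height, $H(u)$ has height zero, and $E(u)-1$ has only components of positive
height. Indeed, the coefficients are determined recursively by
\begin{equation}\label{rec}
F^{(r)}+H^{(r)}+E^{(r)}=T^{(r)}-
\sum_{\substack{r_1+r_2+r_3=r\\ r_1,r_2,r_3<r}}F^{(r_1)}H^{(r_2)}E^{(r_3)}.
\end{equation}
Let $F^\circ(u)$ be the component of $F(u)$ of height $-1$, and $E^\circ(u)$ the component
of $E(u)$ of height $1$. No other components of $F(u)$ or $E(u)$ will be needed.

\begin{prop}\label{prop:shift}
The matrix $H(u)$ is diagonal, say with entries $h_a(u)$. There are series
$\xi_i^\pm(u)=\sum_{r\geqslant0}\xi^\pm_{ir}u^{-r-1}$ over $\Y$, with
$\xi^\pm_{i0}=x_i^\pm$, such that
\begin{equation}\label{FE}
F^\circ(u)=-\sum x^-_{ab}\ot\xi_i^+(u+\la_{ab}),\qquad
E^\circ(u)=-\sum(-1)^{p_i}x^+_{ab}\ot\xi_i^-(u+\la_{ab}).
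\end{equation}
Moreover, there are even derivations $D_1,\dots,D_\ell$ of $\Y$ such that
\begin{equation}\label{D}
D_j\,\xi^\pm_{ir}=\pm\de_{ij}\,\xi^\pm_{i,r+1},\qquad D_j\,h_a(u)=0.
\end{equation}
\end{prop}

\begin{proof}
Write \eqref{inter} in the form \eqref{key}:
\[
F^{-1}(\Theta+L^-)F\cdot H=H\cdot E(\Theta+L^+)E^{-1}.
\]
The left side is $\Theta H$ plus terms of negative height. The right side is $H\Theta$ plus
terms of positive height. So these extra terms vanish, and
\begin{equation}\label{three}
[\Theta,H]=0,\qquad[\Theta,F]=-L^-F,\qquad[\Theta,E]=EL^+.
\end{equation}
The first equation says that
\[
[\eta,H_{ab}(u)]+\big((\ve_a-\ve_b)(h)\,u+C_a-C_b\big)H_{ab}(u)=0.
\]
If $a\ne b$, choose $h$ with $\ve_a(h)\ne\ve_b(h)$. Comparing the highest powers of $u$
shows that $H_{ab}(u)=0$. If $a=b$, we get $[\eta,h_a(u)]=0$ for every $h$.

Next define $\xi_i^\pm(u)$ by \eqref{FE}, allowing them for the moment to depend on the
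arrow. Since $T^{(1)}=-\Om$, formula \eqref{Om} gives $\xi^\pm_{i0}=x_i^\pm$. By
\eqref{three}, the commutators $[\Theta,F^\circ]$ and $[\Theta,E^\circ]$ are components of
$-L^-$ and $L^+$, so they do not depend on $u$. In view of \eqref{C}, neither does
$[\eta,\xi_i^\pm(u)]\mp\al_i(h)\,u\,\xi_i^\pm(u)$. That is,
\[
[\eta,\xi^\pm_{ir}]=\pm\al_i(h)\,\xi^\pm_{i,r+1}.
\]
Take $D_j=\ad\eta$ for the element $h$ with $\al_i(h)=\de_{ij}$. This gives \eqref{D}, and
shows that $\xi^\pm_{ir}=(\pm D_i)^rx_i^\pm$ does not depend on the arrow.
\end{proof}

On the span of the $\xi^\pm_{js}$, with $j$ and the sign fixed, let $\si$ be the operator
$\pm D_j$, so that $\si\xi^\pm_{js}=\xi^\pm_{j,s+1}$. Rational functions of $u-\si$ will be
expanded in powers of $u^{-1}$. For example, $\xi_j^\pm(u)=(u-\si)^{-1}x_j^\pm$. Define
\[
\ka_{ir}=[x_i^+,\xi^-_{ir}],\qquad\ka_i(u)=1+\sum_{r\geqslant0}\ka_{ir}u^{-r-1},
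\]
and introduce the rational functions
\[
g_{cj}(u)=1+\tau_c\sum_{j\text{-arrows }(a,b)}\frac{\de_{cb}-\de_{ca}}{u+\la_{ab}}.
\]

\begin{prop}\label{prop:conj}
We have $[x_j^+,\xi_i^-(u)]=0$ for $i\ne j$, and
\begin{equation}\label{kh}
\ka_i(u+\la_{ab})=h_a(u)^{-1}h_b(u)\qquad\text{for every $i$-arrow }(a,b).
\end{equation}
Furthermore, for all $c$, $j$ and $s$,
\begin{equation}\label{hx}
h_c(u)\,\xi^\pm_{js}\,h_c(u)^{-1}=g_{cj}(u-\si)^{\pm1}\,\xi^\pm_{js}.
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:int}(i), we have $F^{-1}\wh xF\cdot H=H\cdot E\wh xE^{-1}$ for
$x\in\g$. Take the components of heights $1$ and $0$ for $x=x_j^+$, and the component of
height $0$ for $x=x_j^-$. They give
\begin{align*}
H^{-1}(x_j^+\ot1)H&=x_j^+\ot1+[E^\circ,1\ot x_j^+],\\
H(1\ot x_j^+)H^{-1}&=1\ot x_j^++[x_j^+\ot1,F^\circ],\\
H^{-1}(1\ot x_j^-)H&=1\ot x_j^-+[E^\circ,x_j^-\ot1].
\end{align*}
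By \eqref{FE}, the three commutators on the right are, in order,
\begin{gather*}
\sum(-1)^{p_i+p_ip_j}\,x^+_{ab}\ot[x_j^+,\xi_i^-(u+\la_{ab})],\\
-\sum[x_j^+,x^-_{ab}]\ot\xi_i^+(u+\la_{ab}),\qquad
-\sum(-1)^{p_i+p_ip_j}[x^+_{ab},x_j^-]\ot\xi_i^-(u+\la_{ab}).
\end{gather*}
The coefficient of $x^+_{ab}$ in the first identity gives the first two claims. In the
other two identities take the coefficient of $e_{cc}$. Only the terms with $i=j$
contribute, and \eqref{arrow} gives
\[
h_c(u)^{\pm1}\,x_j^\pm\,h_c(u)^{\mp1}=g_{cj}(u-\si)\,x_j^\pm.
\]
Applying $(\pm D_j)^s$ replaces $x_j^\pm$ by $\xi^\pm_{js}$ on both sides, which proves
\eqref{hx}.
\end{proof}

\section{Drinfeld relations in the Yangian}\label{sec:rel}

\begin{lem}\label{lem:G}
Put $G_{ij}(u)=(u+d_{ij})/(u-d_{ij})$. Then
\begin{equation}\label{G}
\ka_i(u)\,\xi^\pm_{js}\,\ka_i(u)^{-1}=G_{ij}(u-\si)^{\pm1}\,\xi^\pm_{js}.
\end{equation}
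\end{lem}

\begin{proof}
Let $(a,b)$ be the principal $i$-arrow. By \eqref{kh} and \eqref{hx}, we must check that
$g_{bj}(u-\la_a)/g_{aj}(u-\la_a)=G_{ij}(u)$. If no $j$-arrow contains $a$ or $b$, both
sides equal $1$. The other cases are as follows, where adjacency refers to the Dynkin
diagram:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|c}
&g_{aj}(u-\la_a)&g_{bj}(u-\la_a)&2d_{ij}\\ \hline
j=i,\text{ except for the next case}&1-\frac{\tau_a}u&1+\frac{\tau_b}u&\tau_a+\tau_b\\
j=i=\ell\text{ in type }B&1-\frac1u&1+\frac1u-\frac1{u-1/2}&1\\
j<i\text{ adjacent}&1+\frac{\tau_a}{u-\tau_a/2}&1&-\tau_a\\
j>i\text{ adjacent}&1&1-\frac{\tau_b}{u+\tau_b/2}&-\tau_b\\
\{i,j\}=\{\ell-1,\ell\}\text{ in type }D&1-\frac1u&1-\frac1u&0
\end{array}
\]
In each row the ratio equals $G_{ij}(u)$.
\end{proof}

\begin{prop}\label{prop:rel}
The elements $\ka_{ir}$ and $\xi^\pm_{ir}$ of $\Y$ satisfy \eqref{kk}--\eqref{sserre}.
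\end{prop}

\begin{proof}
\emph{Relations \eqref{kk}--\eqref{kx}.} Relation \eqref{pm} holds for $r=0$ by
Proposition~\ref{prop:conj} and the definition of $\ka_{is}$. By \eqref{D} and \eqref{kh},
the derivation $D_i$ kills $\ka_i(u)$. Applying it to \eqref{pm} gives
$[\xi^+_{i,r+1},\xi^-_{js}]=\de_{ij}[\xi^+_{ir},\xi^-_{j,s+1}]$, so \eqref{pm} follows by
induction on $r$. By \eqref{G},
\[
\ka_i(u)\,\ka_{js}\,\ka_i(u)^{-1}
=\big[G_{ij}(u-\si)\,\xi^+_{j0},\ G_{ij}(u-\si)^{-1}\xi^-_{js}\big]=\ka_{js},
\]
since \eqref{pm} allows us to move $\si$ from one argument of the bracket to the other.
This is \eqref{kk}. Applying \eqref{G} to $(u-\si\mp d_{ij})\xi^\pm_{js}$ gives
\[
u\,[\ka_i(u),\xi^\pm_{js}]-[\ka_i(u),\xi^\pm_{j,s+1}]=\pm d_{ij}\{\ka_i(u),\xi^\pm_{js}\}.
\]
The coefficients of this identity are \eqref{k0} and \eqref{kx}.

\smallskip
\emph{Relations \eqref{xx} and \eqref{mm}.} Suppose first that $i$ and $j$ are not both
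equal to $m$. Let $K^\pm_{ij}(r,s)$ and $X^\pm$ be the left side minus the right side of
\eqref{kx} and \eqref{xx}, respectively. By \eqref{pm}, the super-derivation $\ad x_q^\mp$
sends $\xi^\pm_{ir}$ to $\de_{qi}\ka_{ir}$, up to a sign independent of $i$ and $r$. At
most one of $\xi^\pm_{ir}$ and $\xi^\pm_{js}$ is odd. So, up to the same sign,
$[x_q^\mp,X^\pm]$ equals
\[
\de_{qi}\,K^\pm_{ij}(r,s)+\de_{qj}\,K^\pm_{ji}(s,r)=0.
\]
Since $X^\pm$ has weight $\pm(\al_i+\al_j)$ and $\Y$ is integrable, Lemma~\ref{lem:van}
gives $X^\pm=0$.

Since $G_{mm}=1$, the series $\ka_m(u)$ commutes with all $\xi^\pm_{ms}$. Hence
$[\xi^\pm_{mr},\xi^\pm_{ms}]$ is also killed by every $\ad x_q^\mp$, and it vanishes by the
same lemma. This proves \eqref{mm}, and with it \eqref{xx} for $i=j=m$.

\smallskip
\emph{Relations \eqref{serre} and \eqref{sserre}.} They hold in $\g$, that is, when all
second indices are zero. Applying $D_{m-1}^rD_j^s$ gives \eqref{sserre} in general, and
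applying $D_i^rD_j^s$ gives \eqref{serre} for $k=1$. If $i=m$ and $k=2$, the left side of
\eqref{serre} is $[[\xi^\pm_{mr_1},\xi^\pm_{mr_2}],\xi^\pm_{js}]=0$.

There remains the case $i\ne m$, in which $d_{ii}\ne0$. Let $I$ be the kernel of the
linear map
\[
\CC[y_1,\dots,y_k,w]\to\Y,\qquad
y_1^{r_1}\cdots y_k^{r_k}w^s\mapsto
[\xi^\pm_{ir_1},\dots[\xi^\pm_{ir_k},\xi^\pm_{js}]\dots].
\]
Let $\mathcal S$ be the algebra of polynomials $f$ with $fI\subset I$. Applying $D_j$ shows
that $w\in\mathcal S$. Conjugating by $\ka_i(u)^{\pm1}$ shows that $\mathcal S$ contains
the coefficients of $G_{ij}(u-w)\prod_qG_{ii}(u-y_q)$. It therefore contains those of
$\prod_qG_{ii}(u-y_q)$ and of its logarithm. The coefficient of $u^{-r-1}$ in this
logarithm is
\[
\sum_{q=1}^k\frac{(y_q+d_{ii})^{r+1}-(y_q-d_{ii})^{r+1}}{r+1},
\]
which is $2d_{ii}\sum_qy_q^r$ plus a linear combination of lower power sums. So
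$\mathcal S$ contains all polynomials symmetric in $y_1,\dots,y_k$. As $1\in I$, they all
lie in $I$, and this is \eqref{serre}.
\end{proof}

\section{Presentation of the current superalgebra}\label{sec:cur}

Let $\Lg$ be the Lie superalgebra with generators $\ka_{ir}$, $\xi^\pm_{ir}$ and relations
\eqref{kk}--\eqref{sserre}, in which the right sides of \eqref{kx} and \eqref{xx} are
replaced by zero.

\begin{prop}\label{prop:cur}
The assignment $\ka_{ir}\mapsto x_i^0z^r$, $\xi^\pm_{ir}\mapsto x_i^\pm z^r$ defines an
isomorphism $\psi:\Lg\to\g[z]$.
\end{prop}

\begin{proof}
The images satisfy the relations and generate $\g[z]$, so $\psi$ is a surjective
homomorphism. By Theorem~A, the generators with $r=0$ define a homomorphism $\g\to\Lg$.
Its composition with $\psi$ is the inclusion, and we regard $\g$ as a subalgebra of $\Lg$.
Relations \eqref{k0} and \eqref{kx} now say that
\begin{equation}\label{cl}
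[\ka_{ir},\xi^\pm_{js}]=\pm(\al_i,\al_j)\,\xi^\pm_{j,r+s}.
\end{equation}
The $x_i^0$ form a basis of $\h$. For $h=\sum a_ix_i^0$ put $h^{(1)}=\sum a_i\ka_{i1}$, so
that $[h^{(1)},\xi^\pm_{js}]=\pm\al_j(h)\,\xi^\pm_{j,s+1}$.

\smallskip
\emph{Step 1: for any nonzero $h\in\h$, the subalgebra generated by $\g$ and $h^{(1)}$ is
$\Lg$.} Consider the set of nodes $j$ for which this subalgebra contains all
$\xi^\pm_{js}$, and hence all $\ka_{js}$. It includes every $j$ with $\al_j(h)\ne0$, so it
is nonempty. By \eqref{cl}, together with any node it includes the adjacent nodes. The
Dynkin diagram is connected, so it includes all nodes.

\smallskip
\emph{Step 2: the $\g$-module $\Lg$ is integrable.} Let $\gamma$ be a simple root of
$\g_{\bar0}$. It suffices to find $h\ne0$ such that $h^{(1)}$ commutes with the root
vectors of $\g$ of weights $\pm\gamma$. Indeed, these vectors then act by derivations which
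are nilpotent on the generators in Step~1, and so are locally nilpotent on $\Lg$.

If $\gamma=\al_i$, take any nonzero $h$ with $\al_i(h)=0$, which exists because
$\ell\geqslant2$. If $\gamma=2\ve_m$, take $h=F_{m+1,m+1}$. Then $\al_m(h)=-1$,
$\al_j(h)=1$ for $j\in J$, and $\al_j(h)=0$ for the other $j$. Thus $h^{(1)}$ commutes with
$x_j^\pm$ for $j\notin J\cup\{m\}$. It also commutes with $[x_m^\pm,x_j^\pm]$ for $j\in J$,
since by \eqref{xx}
\[
\big[h^{(1)},[x_m^\pm,x_j^\pm]\big]
=\mp\big([\xi^\pm_{m1},\xi^\pm_{j0}]-[\xi^\pm_{m0},\xi^\pm_{j1}]\big)=0.
\]
The elements just listed are the positive and negative simple root vectors of the
subalgebra $\osp_{N-2|2m}\subset\g$ spanned by the $F_{ab}$ with
$a,b\notin\{m+1,(m+1)'\}$. They generate this subalgebra, and it contains the root vectors
$F_{mm'}$ and $F_{m'm}$ of weights $\pm2\ve_m$.

\smallskip
\emph{Step 3: $\psi$ is injective.} Let $\Lg^\pm$ be generated by the $\xi^\pm_{ir}$, and
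let $\Lg^0$ be the span of the $\ka_{ir}$. By \eqref{kk}, \eqref{pm}, \eqref{cl} and the
Jacobi identity, the sum $\Lg^-+\Lg^0+\Lg^+$ is stable under brackets with all generators,
so it equals $\Lg$. Hence $\Lg^0$ is the whole part of $\Lg$ of height zero. The map $\psi$
is injective on it, because the $x_i^0z^r$ are linearly independent.

The ideal $\ker\psi$ is a sum of weight spaces. Suppose that it has a weight of positive
height, and take a nonzero weight vector $y\in\ker\psi$ of the least positive height. Then
$[x_i^-,y]=0$ for all $i$, which contradicts Step~2 and Lemma~\ref{lem:van}. Weights of
negative height are excluded in the same way.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:pm}

By Proposition~\ref{prop:rel}, there is a homomorphism $\Phi:\wh\Y\to\Y$ which sends each
generator to the element of the same name constructed in Section~\ref{sec:gauss}. Filter
$\wh\Y$ by giving $\ka_{ir}$ and $\xi^\pm_{ir}$ degree $r$. The classes of the generators
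satisfy the relations of $\Lg$, so we have a surjection $\U(\Lg)\to\gr\wh\Y$.

By induction on $r$, the coefficients $F^{(r)}$, $H^{(r)}$ and $E^{(r)}$ with
$r\geqslant1$ have degree at most $r-1$, and the sum on the right of \eqref{rec} has degree
at most $r-2$. A shift of $u$ changes these coefficients only by terms of lower degree.
Hence Theorem~B, together with \eqref{Om} and \eqref{FE}, shows that $\xi^\pm_{ir}\in\Y$
has degree $r$ and class $x_i^\pm z^r$. Consequently $\ka_{ir}=[x_i^+,\xi^-_{ir}]$ has
degree $r$ and class $x_i^0z^r$. Thus $\Phi$ respects the filtrations, and the composition
\[
\U(\Lg)\longrightarrow\gr\wh\Y\xrightarrow{\ \gr\Phi\ }\gr\Y\cong\U(\g[z])
\]
is induced by $\psi$. It is an isomorphism by Proposition~\ref{prop:cur}. Since the first
map is surjective, $\gr\Phi$ is an isomorphism, and therefore so is $\Phi$.\qed

\begin{remark}
For the principal $i$-arrow $(a,b)$ we have $\la_a+(m+\vk)/2=|a-m|/2$. So the substitution
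$u\mapsto u-(m+\vk)/2$ turns our series $\ka_i(u)$ and $\xi_i^\pm(u)$ into those of
\cite[Sec.~7]{m}, up to a simultaneous change of sign of $\xi_i^+(u)$ and $\xi_i^-(u)$ for
some $i$.
\end{remark}

\end{document}
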